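\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Minimizers in the R\'enyi entropy power inequality via hidden concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the independent random vectors that minimize the R\'enyi entropy of their sum when the R\'enyi entropy of each summand is prescribed. We do so for every order $\alpha\ge2$ in all dimensions, and for every $\alpha>1$ on the line. The minimizer is unique up to affine symmetries. Its densities are log-concave and compactly supported, and they are singled out by an explicit system of convolution equations. In this range, this answers the question left open when Jaye, Livshyts, Paouris and Pivovarov disproved a conjecture of Wang and Madiman. As applications, we identify the optimal constant and the extremizers in the one-dimensional R\'enyi entropy power inequality for all large finite orders, and we prove an asymptotically sharp entropy power inequality for integer valued log-concave random variables.
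\end{abstract}

\section{Introduction}

The R\'enyi entropy power of order $\alpha\in(1,\infty)$ of a random vector $X$ in $\R^d$ with density $f$ is
\[
N_\alpha(X)=N_\alpha(f)=\Big(\int f^\alpha\Big)^{-\frac{2}{d(\alpha-1)}},
\]
and $N_\infty(X)=\|f\|_\infty^{-2/d}$. We put $N_\alpha(X)=0$ if $X$ has no density in $L^\alpha$. In statements about integer valued random variables, the same formula is used with $d=1$ and with a sum in place of the integral.

At $\alpha=1$, the entropy power inequality (EPI) of Shannon and Stam says that entropy power is superadditive over independent summands. Equivalently, Gaussians minimize the entropy of a sum when the entropies of the summands are given. For $\alpha>1$, Bobkov and Chistyakov \cite{BC2} proved that
\begin{equation}\label{repi}
N_\alpha(X_1+\dots+X_n)\ge c\sum_{i=1}^nN_\alpha(X_i)
\end{equation}
with $c=e^{-1}\alpha^{1/(\alpha-1)}$. See \cite{RS,BM} for refinements and variants. Analogs for integer valued log-concave summands were obtained by Bobkov, Marsiglietti and Melbourne \cite{BMM} and by Aravinda \cite{A}. These arguments combine inequalities that have different extremizers, so they do not answer the underlying question:
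\begin{center}
\emph{Given $N_\alpha(X_1),\dots,N_\alpha(X_n)$, which laws minimize $N_\alpha(X_1+\dots+X_n)$?}
\end{center}

Wang and Madiman \cite{WM} showed that it suffices to consider symmetric decreasing densities, that is, non-increasing functions of $|x|$. They conjectured that the minimizers are generalized Gaussians. This is true at $\alpha=\infty$, where these are the uniform laws on balls \cite{Ro,MMX}. Jaye, Livshyts, Paouris and Pivovarov \cite{JLPP} disproved it for $d=1$ and $\alpha=n=2$. For identically distributed summands they also proved that a compactly supported minimizer exists. They derived its Euler--Lagrange equation, whose coefficients contain the unknown optimal value, and left the determination of the minimizers open. We use the following version of that equation, in which the coefficients are free.

\begin{defn}\label{stat}
Let $n\ge2$, and let $b_1,\dots,b_n\in L^\alpha(\R^d)$ be symmetric decreasing probability densities. Put $p=b_1*\dots*b_n$, let $p_i$ be the same convolution with $b_i$ omitted, and put $\phi_i=p^{\alpha-1}*p_i$. The tuple $(b_1,\dots,b_n)$ is \emph{stationary} if there are constants $a_i>0$ and $\ell_i\ge0$ such that
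\begin{equation}\label{EL}
a_i\,b_i^{\alpha-1}=(\phi_i-\ell_i)_+,\qquad i=1,\dots,n.
\end{equation}
\end{defn}

Our first main result answers the question above.

\begin{theorem}\label{main}
Suppose that $\alpha\ge2$ and $d\ge1$, or that $\alpha>1$ and $d=1$. Let $n\ge2$ and $N_1,\dots,N_n>0$. There is exactly one stationary tuple of log-concave densities with $N_\alpha(b_i)=N_i$, and these densities have compact support. Let $B_1,\dots,B_n$ be independent with densities $b_1,\dots,b_n$. Then all independent random vectors $X_1,\dots,X_n$ with $N_\alpha(X_i)=N_i$ satisfy
\begin{equation}\label{sharp}
N_\alpha(X_1+\dots+X_n)\ge N_\alpha(B_1+\dots+B_n).
\end{equation}
Equality holds if and only if there are a linear map $L$ with $|\det L|=1$ and vectors $z_i$ such that each $X_i$ has the law of $LB_i+z_i$. If $\alpha\ge2$, there is no other stationary tuple with these entropy powers, log-concave or not.
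\end{theorem}

Thus log-concavity, which is a hypothesis in \cite{BMM,A}, is here a property of the worst case. By uniqueness, $b_i=b_j$ whenever $N_i=N_j$, so the theorem also covers identically distributed summands. For $d=1$ and $\alpha=n=2$, the system then reads $af=(f*f*f-\ell)_+$. A solution was computed numerically in \cite{JLPP}, where it was left open whether it is unique up to scaling and whether it is extremal. Both are true. The range $d\ge2$, $1<\alpha<2$ is not settled here: we prove that a log-concave stationary tuple exists, but not that it is a minimizer.

We are maximizing $\int(f_1*\dots*f_n)^\alpha$, which is convex in each $f_i$, so a critical point need not be a global maximum a priori. We show that it is one by changing coordinates. For $\alpha\ge2$ we use the height function of Delgadino, Yan and Yao \cite{DYY}, who introduced it to prove uniqueness of steady states of aggregation-diffusion equations. Lemma \ref{balls} below is a three-variable form of their convexity property. We deduce that the height function of a convolution is concave in those of the factors, and combine this with power means in the manner of Firey \cite{F}. For $d=1$ we use monotone transport, as in Barthe's proof of Young's inequality \cite{Bar} and Rioul's proof of the EPI \cite{Ri}. The Gaussian rotation in those proofs is replaced by Efron's monotone coupling \cite{E}.

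Our next result concerns the best constant in \eqref{repi} on the line. At $\alpha=\infty$ it equals $1/2$ \cite{BC1}, as a consequence of Ball's cube slicing theorem \cite{Ba}. We prove a counterpart for finite orders. Let $Z$ and $Z'$ be independent with the density $f$ for which $(f,f)$ is log-concave and stationary. By Theorem \ref{main}, $f$ is unique up to dilation. Put
\[
c_\alpha=\frac{N_\alpha(Z+Z')}{2N_\alpha(Z)}.
\]

\begin{theorem}\label{EPI}
There is an absolute constant $\alpha_0$ such that, for every $\alpha\ge\alpha_0$, every $n$ and all independent real random variables $X_1,\dots,X_n$,
\[
N_\alpha(X_1+\dots+X_n)\ge c_\alpha\sum_{i=1}^nN_\alpha(X_i).
\]
If all $N_\alpha(X_i)$ are positive, equality holds if and only if $n=2$ and $X_1,X_2$ have the laws of translates of $tZ$ for one $t>0$. Moreover,
\begin{equation}\label{cbounds}
\frac12\Big(\frac{\alpha-1}{2}\Big)^{\frac2{\alpha-1}}\le c_\alpha\le\frac12\Big(\frac{\alpha+1}{2}\Big)^{\frac2{\alpha-1}}.
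\end{equation}
\end{theorem}

The two bounds in \eqref{cbounds} differ by a factor $1+O(\alpha^{-2})$. We have not estimated $\alpha_0$, and we make no claim about the best constant for smaller orders.

Finally, we turn to the integers. An integer valued random variable is log-concave if its support is an interval and its mass function $\pi$ satisfies $\pi(j)^2\ge\pi(j-1)\pi(j+1)$.

\begin{theorem}\label{discrete}
Let $\alpha>1$ and $n\ge2$. Let $X_1,\dots,X_n$ be independent integer valued log-concave random variables with sum $S_n$. Let $B_1,\dots,B_n$ be given by Theorem \ref{main} with $d=1$ and $N_i=N_\alpha(X_i)$. Then
\[
N_\alpha(S_n)\ge\left(1-\alpha\sqrt{\frac{n}{12(1+\Var(S_n))}}\right)_+^{\frac{2\alpha}{\alpha-1}}N_\alpha(B_1+\dots+B_n).
\]
This is asymptotically attained by fine discretizations of any log-concave stationary tuple.
\end{theorem}

Write $\Delta_\alpha=N_\alpha-1$, as in \cite{BMM}. It is shown in \cite{A} that $\Delta_\alpha(S_n)\ge c\sum_i\Delta_\alpha(X_i)$ with $c=\frac{\alpha-1}{4(3\alpha-1)}<\frac1{12}$. For $\alpha\ge\alpha_0$, Theorems \ref{EPI} and \ref{discrete} give $c=c_\alpha-o(1)$ as $\Var(S_n)/n\to\infty$, and $c_\alpha>\frac12$ cannot be increased.

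The paper is arranged as follows. Section \ref{S2} contains the key inequality for stationary tuples and the proof of Theorem \ref{main}. In Section \ref{S3} we prove Theorem \ref{discrete} and reduce Theorem \ref{EPI} to two summands. That case is treated in Section \ref{S4}. A computation with three balls is left to the appendix. Throughout,
\[
\eps=\alpha-1,\qquad q=\alpha/(\alpha-1),\qquad F=f_1*\dots*f_n .
\]

\section{Stationary tuples and hidden concavity}\label{S2}

Theorem \ref{main} follows from two lemmas.

\begin{lemma}\label{exist}
For all $\alpha>1$, $d\ge1$, $n\ge2$ and $N_1,\dots,N_n>0$, there is a stationary tuple of log-concave densities with $N_\alpha(b_i)=N_i$.
\end{lemma}

\begin{lemma}\label{key}
Let $(b_i)$ be stationary. Suppose that $\alpha\ge2$, or that $d=1$ and the $b_i$ are log-concave. Then all probability densities $f_1,\dots,f_n\in L^\alpha$ satisfy
\begin{equation}\label{tangent}
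\int F^\alpha-\int p^\alpha\le\sum_{i=1}^na_i\Big(\int f_i^\alpha-\int b_i^\alpha\Big).
\end{equation}
If the $b_i$ are log-concave, $\int f_i^\alpha=\int b_i^\alpha$ for all $i$, and $\int F^\alpha=\int p^\alpha$, then there are $L$ with $|\det L|=1$ and $z_i$ such that $f_i$ is the density of $LB_i+z_i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $(b_i)$ from Lemma \ref{exist}. Lemma \ref{key} gives \eqref{sharp} and the necessity of the equality condition. Sufficiency is clear. Any other stationary tuple covered by Lemma \ref{key} and having the same entropy powers is also a minimizer. Its members are therefore equimeasurable with the $b_i$, and being symmetric decreasing, they equal the $b_i$.

Applying \eqref{tangent} to common dilates of the $b_i$ gives $\int p^\alpha=\sum_ja_j\int b_j^\alpha$. Integrating \eqref{EL} against $b_i$ gives $\int p^\alpha=\ell_i+a_i\int b_i^\alpha$. Hence $\ell_i>0$. Since $\phi_i$ vanishes at infinity, $b_i$ has compact support.
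\end{proof}

To prove the lemmas we need some preparation. For $y>0$, let $u_y$ be the uniform density on the centered ball of volume $1/y$. Put
\[
V(y_0,y_1,y_2)=(u_{y_0}*u_{y_1}*u_{y_2})(0).
\]
Call $\mathbf y=(y_0,y_1,y_2)$ \emph{triangular} if the radii of the three balls satisfy the strict triangle inequalities. The next lemma is proved in the appendix.

\begin{lemma}\label{balls}
$V$ is homogeneous of degree one, and $V(\mathbf y+\tilde{\mathbf y})\ge V(\mathbf y)+V(\tilde{\mathbf y})$. The inequality is strict if $\mathbf y$ is triangular and $\tilde{\mathbf y}$ is not proportional to $\mathbf y$.
\end{lemma}

The \emph{height function} of a symmetric decreasing density $f$ is the function $h$ on $[0,1)$ defined by $\int\min(f,h(s))=s$. It is convex, it vanishes only at $0$, and its right derivative is $h'(s)=1/|\{f>h(s)\}|$. Conversely, every convex $h\ge0$ on $[0,1)$ that vanishes exactly at $0$ is a height function. The layer cake formula gives
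\begin{equation}\label{layer}
f=\int_0^1u_{h'(s)}\,ds,\qquad \int f^\alpha=\alpha\int_0^1h^\eps .
\end{equation}
Since $\int u_yu_{y'}=\min(y,y')$, we have $\int u_yf=\int_0^1\min(y,h')$. Therefore
\begin{equation}\label{dual}
\int u_yf=\inf_{s}\big[h(s)+(1-s)y\big],\qquad h(s)=\max_{y>0}\Big[\int u_yf-(1-s)y\Big].
\end{equation}
For $0<s<1$ the maximum is attained at $y=h'(s)$.

\medskip\noindent\textbf{FACT I:} Let $f_1,f_2$ be symmetric decreasing densities. For almost every pair of levels, with level sets of radii $R_1,R_2>0$, the function $f_1*f_2$ is strictly decreasing for $|x|\in(|R_1-R_2|,R_1+R_2)$. These intervals cover the radius of almost every level set of $f_1*f_2$.

\smallskip
Indeed, $f_1*f_2$ is a mixture of convolutions of two balls. Each of these is continuous, strictly decreasing on the stated interval, and locally constant off its closure. The same holds for nearby levels if the radii depend continuously on the levels at the given pair, which is the case almost everywhere.

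\medskip
If $\mathbf h=(h_1,\dots,h_n)$ are the height functions of $f_1,\dots,f_n$, let $H[\mathbf h]$ denote the height function of $F$.

\begin{lemma}\label{height}
$H$ is non-decreasing in each argument. For $\sigma,\tau>0$,
\begin{equation}\label{super}
H[\sigma\mathbf h+\tau\tilde{\mathbf h}]\ge\sigma H[\mathbf h]+\tau H[\tilde{\mathbf h}].
\end{equation}
Suppose that for each $s\in(0,1)$ there are $\sigma,\tau>0$ for which equality holds at $s$. Then each $\tilde h_i$ is a constant multiple of $h_i$.
\end{lemma}

\begin{proof}
Since $H[h_1,\dots,h_n]=H[h_1,H[h_2,\dots,h_n]]$, it suffices to treat $n=2$. By \eqref{dual}, increasing $h_1$ increases the integral of $f_1$ against every $u_y$, and hence against every symmetric decreasing function. Taking the function $u_y*f_2$ and using \eqref{dual} again gives monotonicity.

By \eqref{layer} and \eqref{dual},
\[
H[\mathbf h](s)=\max_{y>0}\Big[\int_0^1\!\!\int_0^1V\big(y,h_1'(s_1),h_2'(s_2)\big)\,ds_1ds_2-(1-s)y\Big].
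\]
Let $y=H[\mathbf h]'(s)$ and $\tilde y=H[\tilde{\mathbf h}]'(s)$. Test the formula for $\sigma\mathbf h+\tau\tilde{\mathbf h}$ at $\sigma y+\tau\tilde y$. Then Lemma \ref{balls} gives \eqref{super}.

Equality at $s$ forces
\[
\tilde h_1'(s_1)/h_1'(s_1)=\tilde h_2'(s_2)/h_2'(s_2)
\]
for almost every $(s_1,s_2)$ such that $(y,h_1'(s_1),h_2'(s_2))$ is triangular. By Fact I, almost every $(s_1,s_2)$ has this property for some rational $s$. So both ratios are constant almost everywhere.
\end{proof}

A symmetric log-concave density satisfies $f(x)f(0)^{\eps}\le f(x/\alpha)^\alpha$. Integrating gives the second inequality in
\begin{equation}\label{compare}
\int f^\alpha\le f(0)^\eps\le\alpha^d\int f^\alpha .
\end{equation}
We also use the following standard fact. Symmetric decreasing log-concave densities with $f(0)$ in a compact subset of $(0,\infty)$ have a common exponential envelope. By Helly's theorem, they form a compact set in every $L^r$, $1\le r<\infty$.

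\begin{proof}[Proof of Lemma \ref{exist}]
Put $m_i=N_i^{-d\eps/2}$. We maximize $\int F^\alpha$ over symmetric decreasing log-concave densities with $\int f_i^\alpha\le m_i$. By \eqref{compare} the values $f_i(0)$ are bounded above. Along a maximizing sequence they are also bounded below, since $\int F^\alpha\le f_i(0)^\eps$. So there is a maximizer $(b_i)$. We verify \eqref{EL} for $i=1$.

The function $\phi=\phi_1$ is symmetric decreasing and log-concave. For every admissible choice $v$ of the first density, H\"older's inequality and maximality give
\begin{equation}\label{lin}
\int\phi v=\int p^\eps\,(v*p_1)\le\|p\|_\alpha^\eps\|v*p_1\|_\alpha\le\int p^\alpha=\int\phi b_1 .
\end{equation}
For $0\le\ell<\phi(0)$, let $v_\ell$ be the probability density proportional to $(\phi-\ell)_+^{1/\eps}$. It is log-concave, and $J(\ell)=\int v_\ell^\alpha$ is continuous in $\ell$.

Suppose that $J(\ell)<m_1$ for all $\ell$. Then \eqref{lin} gives $\int\phi b_1\ge\ell$ for all $\ell<\phi(0)$, so $\phi=\phi(0)$ on the support of $b_1$. Now $p^\eps\in W^{1,1}$ and $p_1$ is bounded, so $\phi$ is $C^1$, and $\nabla\phi$ vanishes on that support. The gradient $Db_1$ is a finite measure carried by the same set, so
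\[
0=\int\nabla\phi\cdot Db_1=\int\nabla p^\eps\cdot\nabla p>0,
\]
a contradiction.

Suppose that $J(0)>m_1$, and put $\mu=(m_1/J(0))^{1/\alpha}<1$. Since $b_1\ne\mu v_0$, H\"older's inequality is strict in
\[
\int p^\alpha=\int\phi b_1<\|\phi\|_q\,m_1^{1/\alpha}=\mu\int\phi v_0\le\mu\|p\|_\alpha^\eps\|v_0*p_1\|_\alpha .
\]
Let a hat denote the mass-preserving dilation that multiplies $L^\alpha$ norms by $\mu$. It lowers height functions. By Lemma \ref{height} and \eqref{layer},
\[
\|p\|_\alpha<\|\hat v_0*\hat p_1\|_\alpha\le\|\hat v_0*p_1\|_\alpha .
\]
As $\hat v_0$ is admissible, this contradicts maximality.

Hence $J(\ell)=m_1$ for some $\ell$. Then
\[
\int\phi b_1\le\ell+\int(\phi-\ell)_+b_1\le\ell+\|(\phi-\ell)_+\|_q\,m_1^{1/\alpha}=\int\phi v_\ell .
\]
By \eqref{lin} equality holds throughout, so $b_1=v_\ell$. This is \eqref{EL}, with $\int b_1^\alpha=m_1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]\

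\smallskip\noindent\underline{\emph{CASE I}:} $\alpha\ge2$.

\smallskip
Let $f^*$ be the symmetric decreasing rearrangement of $f$. The rearrangement inequality of \cite{BLL} states that
\begin{equation}\label{BLL}
\int g\,(f_1*\dots*f_n)\le\int g^*\,(f_1^**\dots*f_n^*)\qquad\text{for }g\ge0.
\end{equation}
So in proving \eqref{tangent} we may assume that the $f_i$ are symmetric decreasing. Let $\mathbf h$ and $\tilde{\mathbf h}$ be the height functions of $(b_i)$ and $(f_i)$.

\medskip\noindent\textbf{STEP I:} A path along which the problem is concave.

\smallskip
For $0<\theta<1$ put $M_\theta(u,v)=((1-\theta)u^\eps+\theta v^\eps)^{1/\eps}$. As $\eps\ge1$, this function is convex, increasing and homogeneous on $[0,\infty)^2$. Thus $h_{i,\theta}=M_\theta(h_i,\tilde h_i)$ is the height function of a density $f_{i,\theta}$. By \eqref{layer},
\begin{equation}\label{affine}
\int f_{i,\theta}^\alpha=(1-\theta)\int b_i^\alpha+\theta\int f_i^\alpha .
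\end{equation}
Fix $s\in(0,1)$. Let $\sigma u+\tau v$ be the linear minorant of $M_\theta$ that touches it at $(H[\mathbf h](s),H[\tilde{\mathbf h}](s))$. Then $\sigma,\tau>0$, and Lemma \ref{height} gives
\begin{equation}\label{firey}
H[\mathbf h_\theta](s)\ge H[\sigma\mathbf h+\tau\tilde{\mathbf h}](s)\ge M_\theta\big(H[\mathbf h](s),H[\tilde{\mathbf h}](s)\big).
\end{equation}
Raise this to the power $\eps$ and integrate in $s$. With $F_\theta=f_{1,\theta}*\dots*f_{n,\theta}$, we obtain
\begin{equation}\label{concave}
\int F_\theta^\alpha\ge(1-\theta)\int p^\alpha+\theta\int F^\alpha .
\end{equation}

\noindent\textbf{STEP II:} The derivative at $\theta=0$.

\smallskip
We may assume that $\tilde h_i'\le Kh_i'$ for some $K$. Indeed, replace $\tilde h_i'$ by $\min(\tilde h_i',Kh_i')$. This does not increase $\int f_i^\alpha$, and the new densities converge to $f_i$ in $L^1$ as $K\to\infty$. Fatou's lemma then gives the general case of \eqref{tangent}.

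Under this assumption $h_{i,\theta}'=(1+O(\theta))h_i'$ uniformly on $(0,1)$. By \eqref{layer}, $\|f_{i,\theta}-b_i\|_1=O(\theta)$. The $b_i$ are bounded, because $\phi_i\le\|p^\eps\|_q\|p_i\|_\alpha$. So the $f_{i,\theta}$ are uniformly bounded. Expanding the convolution, $F_\theta-p$ is $O(\theta)$ in both $L^1$ and $L^\infty$, and it equals $\sum_i(f_{i,\theta}-b_i)*p_i+O(\theta^2)$ in $L^1$. Hence
\[
\int F_\theta^\alpha-\int p^\alpha=\alpha\sum_i\int\phi_i\,(f_{i,\theta}-b_i)+O(\theta^2).
\]
By \eqref{EL}, $\phi_i\le\ell_i+a_ib_i^\eps$, with equality where $b_i>0$. So by convexity,
\[
\alpha\int\phi_i\,(f_{i,\theta}-b_i)\le a_i\int\alpha b_i^\eps\,(f_{i,\theta}-b_i)\le a_i\int(f_{i,\theta}^\alpha-b_i^\alpha).
\]
Combine this with \eqref{affine} and \eqref{concave}, divide by $\theta$, and let $\theta\to0$. This gives \eqref{tangent}.

\medskip\noindent\textbf{STEP III:} The case of equality.

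\smallskip
Assume the hypotheses of the last part of the lemma, and first let the $f_i$ be symmetric decreasing. Applied to the $f_{i,\theta}$, inequality \eqref{tangent} turns \eqref{concave} into an equality. So \eqref{firey} is an equality for every $s$. By Lemma \ref{height}, $\tilde h_i$ is a multiple of $h_i$. Since $\int f_i^\alpha=\int b_i^\alpha$, we get $f_i=b_i$.

For general $f_i$, this shows that $f_i^*=b_i$. Put $G=f_2*\dots*f_n$. By \eqref{BLL} and \eqref{dual}, the height function of $G^*$ is at most that of $p_1$. Lemma \ref{height} then gives $\|b_1*G^*\|_\alpha\le\|p\|_\alpha=\|F\|_\alpha$. Thus equality holds throughout
\[
\int F^\eps\,(f_1*G)\le\int(F^*)^\eps\,(b_1*G^*)\le\|F\|_\alpha^\eps\|b_1*G^*\|_\alpha\le\int F^\alpha .
\]
Hence $F^*=b_1*G^*$, and Riesz's rearrangement inequality is an equality for almost every triple of level sets of $F$, $f_1$ and $G$.

We now use Burchard's theorem \cite[Theorem 1]{Bu}. It states that if three sets give equality in Riesz's inequality, and their rearrangements have radii $R_0,R_1,R$ satisfying the strict triangle inequalities, then up to null sets they are
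\[
z+z_1+R_0\mathcal E,\qquad z_1+R_1\mathcal E,\qquad z+R\,\mathcal E,
\]
where $\mathcal E$ is a centered ellipsoid with the volume of the unit ball.

Fix a typical level of $G$. By Fact I, for almost every level of $f_1$ the theorem applies to almost every level of $F$ with $R_0\in(|R-R_1|,R+R_1)$, and these levels have positive measure. Since $b_1$ is log-concave, $R_1$ depends continuously on the level. So the intervals for nearby levels of $f_1$ overlap, and $z_1$ does not depend on the level. Thus almost every level set of $f_1$ has the form $z_1+R_1\mathcal E$ with the same $z_1$ and $\mathcal E$.

Now vary the level of $G$. By Fact I, almost every level set of $F$ is homothetic to $\mathcal E$. So the same $\mathcal E$ serves for every index $i$. Take $L$ to map the unit ball onto $\mathcal E$.

\medskip\noindent\underline{\emph{CASE II}:} $d=1$ and the $b_i$ are log-concave.

\smallskip
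At first we assume only that the $b_i$ are even log-concave densities, and define $p$, $p_i$, $\phi_i$ as before. Put
\[
\omega_i(x)=-q\int_x^\infty\phi_i'\,b_i .
\]
Let $T_i$ be the non-decreasing map carrying $b_i$ to $f_i$. Almost everywhere on $\{b_i>0\}$ we have $T_i'>0$ and $f_i(T_i)T_i'=b_i$ (see \cite{Mc}). Hence $\int f_i^\alpha=\int b_i^\alpha(T_i')^{-\eps}$. We will prove that
\begin{equation}\label{efron}
\int F^\alpha\le\sum_i\int\omega_i\,(T_i')^{-\eps}\qquad\text{and}\qquad\int p^\alpha=\sum_i\int\omega_i .
\end{equation}
For a stationary tuple, $b_i$ is continuous and $q\phi_i'b_i=a_i(b_i^\alpha)'$. So $\omega_i=a_ib_i^\alpha$, and \eqref{efron} gives \eqref{tangent}.

\medskip\noindent\textbf{FACT II} (Efron \cite{E})\textbf{:} There are random non-decreasing functions $\beta_1,\dots,\beta_n$ on $\{p>0\}$ with $\sum_i\beta_i(t)=t$, such that $(\beta_i(t))_i$ has the conditional law of $(B_i)_i$ given $\sum_iB_i=t$.

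\smallskip
To construct them, let $U$ be uniform on $(0,1)$. Let $\beta_1(t)$ be the $U$-quantile of the density proportional to $b_1(x)p_1(t-x)$. Since $p_1$ is log-concave, these densities have monotone likelihood ratio in $t$, so $\beta_1$ is non-decreasing. Likewise $t-\beta_1(t)$, which is the $(1-U)$-quantile of the conditional law of $B_2+\dots+B_n$, is non-decreasing. Now split $t-\beta_1(t)$ in the same way with an independent uniform variable, and continue.

The $\beta_i$ are Lipschitz, with $\beta_i'\ge0$ and $\sum_i\beta_i'=1$.

\medskip\noindent\textbf{FACT III:} For every Borel function $\chi\ge0$,
\[
\E\int p(t)^\alpha\,\chi(\beta_i(t))\,\beta_i'(t)\,dt=\int\chi\,\omega_i .
\]

Both sides define measures in $\chi$, so we may take $\chi=\Lambda'$ continuous with compact support. The function $p$ is continuous and log-concave, so $p^\eps$ is absolutely continuous, and $(p^\alpha)'=q\,p\,(p^\eps)'$. Integrating by parts, the left side equals
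\[
-q\,\E\Big[(p^\eps)'\Big(\sum_jB_j\Big)\Lambda(B_i)\Big]=-q\int\phi_i'\Lambda\,b_i=\int\chi\,\omega_i .
\]

\medskip
Taking $\chi=1$ and summing over $i$ gives the identity in \eqref{efron}. For the inequality, put $Y(t)=\sum_iT_i(\beta_i(t))$, a random non-decreasing function. If $t$ is chosen independently with density $p$, then $\beta_i(t)$ has density $b_i$ and $Y(t)$ has density $F$. In particular, almost surely and for almost every $t$,
\[
Y'=\sum_i\beta_i'\,T_i'(\beta_i)>0 .
\]
By H\"older's inequality,
\begin{equation}\label{holder}
\int F^\alpha=\E\int F(Y)^\eps p\,dt\le\Big(\E\int F(Y)^\alpha\,Y'\,dt\Big)^{1/q}\Big(\E\int p^\alpha\,(Y')^{-\eps}dt\Big)^{1/\alpha}.
\end{equation}
Since $Y$ is monotone, the first expectation on the right is at most $\int F^\alpha$. By convexity, $(Y')^{-\eps}\le\sum_i\beta_i'\,T_i'(\beta_i)^{-\eps}$. So by Fact III, the second expectation is at most $\sum_i\int\omega_i(T_i')^{-\eps}$. This proves \eqref{efron}.

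In the case of equality, both of these expectations equal $\int F^\alpha$, and \eqref{holder} is an equality. Hence $F(Y)Y'=p$ almost everywhere. The distribution function of $F$, composed with $Y$, is then a non-decreasing function with values in $[0,1]$ and with derivative $p$. So it is the distribution function of $p$. Thus there is a non-random monotone $T$ with
\[
\sum_iT_i(x_i)=T\Big(\sum_ix_i\Big)
\]
for almost every $x$ in the box $\prod_i\{b_i>0\}$. Applying $\partial_1\partial_2$ in the sense of distributions gives $T''=0$. So the $T_i$ are affine with a common slope. This slope is $1$ because $\int f_i^\alpha=\int b_i^\alpha$.
\end{proof}

\section{R\'enyi entropy power inequalities on $\mathbb Z$ \& $\R$}\label{S3}

From now on $d=1$. We begin with Theorem \ref{discrete}, for which we need two known bounds.

\begin{proposition}[\cite{A}, \cite{MT}]\label{known}
If $X$ is an integer valued log-concave random variable with mass function $\pi$, then
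\[
\max\pi\le(1+\Var(X))^{-1/2}\qquad\text{and}\qquad(\max\pi)^{\eps}\le\alpha\sum_j\pi(j)^\alpha .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{discrete}]
Let $U_1,\dots,U_n$ be uniform on $[-\frac12,\frac12]$, independent of each other and of the $X_i$. The continuous entropy power of $X_i+U_i$ equals the discrete entropy power of $X_i$. The sum $S_n$ is log-concave, so the density $\pi$ of $S_n+U_1$ is a unimodal step function. Put $M=\max\pi$ and $U=U_2+\dots+U_n$. The density of $\sum_i(X_i+U_i)$ is $F=\E\,\pi(\cdot-U)$.

The level sets of $\pi$ are intervals, so $\int(\pi-\pi(\cdot-u))_+\le M|u|$. By H\"older's inequality and Proposition \ref{known},
\[
\|\pi\|_\alpha^\eps\|F\|_\alpha\ge\int\pi^\eps F\ge\int\pi^\alpha-M^\alpha\,\E|U|\ge(1-\alpha M\,\E|U|)\int\pi^\alpha .
\]
Here $\E|U|\le\sqrt{n/12}$ and $M\le(1+\Var(S_n))^{-1/2}$. Since $N_\alpha=\|\cdot\|_\alpha^{-2q}$, applying \eqref{sharp} to $F$ proves the inequality.

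For sharpness, let $(b_i)$ be log-concave and stationary, and let $X_i$ have mass function proportional to $b_i(j/K)$. These variables are log-concave. The $b_i$ are continuous with compact support, so Riemann sums give
\[
K^{-2}N_\alpha(X_i)\to N_\alpha(b_i),\qquad K^{-2}N_\alpha(S_n)\to N_\alpha(p)\qquad(K\to\infty).
\]
The right side of \eqref{sharp} is homogeneous in $(N_i)$, and non-decreasing by \eqref{tangent}. It is therefore continuous, and the ratio of the two sides of the theorem tends to $1$.
\end{proof}

For Theorem \ref{EPI} we need a quantitative form of the case $\alpha=\infty$. It comes from Rogozin's theorem \cite{Ro} and the stability of Ball's inequality \cite{CNT}.

\begin{proposition}[{\cite[Section 3]{BRT}}]\label{stab}
There is an absolute constant $\kappa>0$ with the following property. Let $Y_1,\dots,Y_m$, $m\ge2$, be independent real random variables with $\Sigma=\sum_jN_\infty(Y_j)>0$. Let $v\in\R^m$ list the numbers $\sqrt{N_\infty(Y_j)/\Sigma}$ in decreasing order. Then
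\[
N_\infty(Y_1+\dots+Y_m)\ge\frac12\Big(1+\kappa\Big|v-\frac{e_1+e_2}{\sqrt2}\Big|\Big)\Sigma .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{EPI}]
Two uniform variables on a unit interval have $\int F^\alpha=2/(\alpha+1)$. By Theorem \ref{main}, this gives the upper bound in \eqref{cbounds}. For the lower bound, apply \eqref{efron} with $b_1=b_2$ uniform on $[-\frac12,\frac12]$. Then $p(t)=(1-|t|)_+$, $\phi_i\le2/\alpha$ and $\phi_i(\frac12)=1/\alpha$. So $\omega_i=q(\phi_i-\phi_i(\frac12))\le1/\eps$ on this interval. It follows that
\[
\int(f_1*f_2)^\alpha\le\frac1{\alpha-1}\Big(\int f_1^\alpha+\int f_2^\alpha\Big)
\]
for all densities $f_1,f_2$, which gives the lower bound.

Let $\gamma_n$ be the best constant in \eqref{repi} for $n$ summands. Then $\gamma_n\le\gamma_2<\frac12\alpha^{2/\eps}$ for $n\ge2$. Call independent $X_1,\dots,X_n$ with sum $S$ \emph{competitive} if they have even log-concave densities $f_i$, the numbers $\lambda_i=N_\alpha(X_i)$ add up to $1$, and $N_\alpha(S)\le\frac12\alpha^{2/\eps}$. Below, $c$ and $C$ denote positive absolute constants. Limits are taken as $\alpha\to\infty$, uniformly over competitive tuples.

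Given such a tuple, let $X_0$ be an independent variable with the even log-concave density $g=F^\eps/\int F^\eps$. Its hazard rate is non-decreasing, so
\begin{equation}\label{hazard}
\P(|X_0|\le y)\ge1-e^{-2g(0)y}.
\end{equation}

\noindent\textbf{STEP I:} After reordering the $X_i$,
\begin{equation}\label{local}
\lambda_1,\lambda_2\to\frac12,\qquad\frac{\int F^\eps}{\int F^\alpha}\to\frac1{\sqrt2},\qquad\max\Big(\frac1{g(0)},\ \max_{j\ge3}\sqrt{\lambda_j}\Big)\le\frac{C\log\alpha}{\alpha}.
\end{equation}

For $\alpha\ge2$, Jensen's inequality gives $\int F^\eps\le(\int F^\alpha)^{1-1/\eps}$. Hence
\[
N_\infty(X_0+S)=\Big(\frac{\int F^\eps}{\int F^\alpha}\Big)^2\le N_\alpha(S)\le\frac12\alpha^{2/\eps}.
\]
By \eqref{compare}, $\alpha^{-2/\eps}\lambda_i\le N_\infty(X_i)\le\lambda_i$ for $i\ge1$. Apply Proposition \ref{stab} to $X_0,X_1,\dots,X_n$. We get
\[
\alpha^{-2/\eps}+N_\infty(X_0)\le\Sigma\le\alpha^{2/\eps},\qquad\kappa\Big|v-\frac{e_1+e_2}{\sqrt2}\Big|\le\alpha^{4/\eps}-1\le\frac{C\log\alpha}{\alpha}.
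\]
The first bound shows that $\Sigma\to1$ and $N_\infty(X_0)\to0$. So $X_0$ does not correspond to either of the two large coordinates of $v$, and \eqref{local} follows.

\medskip\noindent\textbf{STEP II:} For large $\alpha$ and $n\ge3$, every competitive tuple has $N_\alpha(S)>\gamma_{n-1}$.

\smallskip
Suppose not. Put $\lambda=\lambda_n$, and let $G$ be the density of $S-X_n$. Then
\[
N_\alpha(G)\ge\gamma_{n-1}(1-\lambda)\ge(1-\lambda)N_\alpha(S).
\]
Since $g$ is proportional to $F^\eps$,
\[
\|g\|_q\|F\|_\alpha=\int gF=\int(g*f_n)\,G\le\|g*f_n\|_q\|G\|_\alpha .
\]
As $\|\cdot\|_\alpha^q=N_\alpha^{-1/2}$, this gives
\begin{equation}\label{removal}
\int(g*f_n)^q\ge(1-\lambda)\int g^q .
\end{equation}

We now bound the left side from above. On $[0,g(0)]$ the second derivative of $u^q$ is at least $g(0)^{q-2}/\eps$. Also $g*f_n=\frac12\E[g(\cdot-X_n)+g(\cdot+X_n)]$. Therefore
\[
\int g^q-\int(g*f_n)^q\ge\frac{g(0)^{q-2}}{8\eps}\,\E\,D(|X_n|),\qquad D(y)=\|g(\cdot-y)-g(\cdot+y)\|_2^2 .
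\]
We claim that $D(y)\ge\frac1{20}g(0)\min(1,g(0)^2y^2)$. By scaling, assume $g(0)=1$. The function $D(y)=2\|g\|_2^2-2(g*g)(2y)$ is non-decreasing, so assume $y\le1$. By \eqref{hazard} and the bound $g(t)\le1/(2|t|)$,
\[
\int_0^5\big(g(t-y)-g(t+y)\big)\,dt=\int_{-y}^yg-\int_{5-y}^{5+y}g\ge1-e^{-2y}-\frac y4\ge\frac y2 .
\]
The claim follows by the Cauchy--Schwarz inequality.

By H\"older's inequality, $\P(|X_n|\le\sqrt\lambda/8)\le4^{-1/q}\le\frac12$. Since $\int g^q\le g(0)^{q-1}$, comparison with \eqref{removal} yields
\[
\lambda\ge\frac1{320\,\eps}\min\Big(1,\frac{\lambda g(0)^2}{64}\Big).
\]
As $\lambda>0$, either $\lambda\ge c/\alpha$ or $g(0)^{-2}\ge c/\alpha$. For large $\alpha$, both contradict \eqref{local}.

\medskip\noindent\textbf{STEP III:} Reduction to two summands.

\smallskip
Let $n\ge3$, and suppose that all $N_\alpha(X_i)$ are positive and $N_\alpha(S)\le\gamma_{n-1}\sum_iN_\alpha(X_i)$. By Theorem \ref{main} and scaling, there would be a competitive tuple with the same property. This contradicts Step II. A summand with $N_\alpha(X_i)=0$ can be discarded, because this does not increase $N_\alpha(S)$. By induction, $\gamma_n=\gamma_2$, and the inequality is strict for three or more summands of positive entropy power.

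For $n=2$, Theorem \ref{main} allows us to take a minimizing sequence of competitive pairs. By \eqref{local}, \eqref{compare} and compactness, $\gamma_2$ is attained. We show in Section \ref{S4} that every pair attaining it has $N_\alpha(X_1)=N_\alpha(X_2)$. Theorem \ref{main} then gives $\gamma_2=c_\alpha$ and the cases of equality.
\end{proof}

\section{Proof for two summands}\label{S4}

Let $\alpha$ be large, and let $(f_1,f_2)$ attain $\gamma_2$, with $\lambda_1+\lambda_2=1$. By Theorem \ref{main} we may translate so that the pair is stationary and competitive. Let $[-r_i,r_i]$ be the support of $f_i$, with $r_1\ge r_2$, and put $\delta=r_1-r_2$. We will show that $\lambda_1-\lambda_2$ is both $O(\delta)$ and at least a large multiple of $\delta$. Put
\[
w=\frac{F^\eps}{\int F^\alpha},\qquad w_i=\frac{f_i^\eps}{\int f_i^\alpha},\qquad\psi_1=w*f_2,\qquad\psi_2=w*f_1,\qquad M=w(0).
\]
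Since $\int\psi_if_i=\int w_if_i=1$, stationarity reads $\theta_iw_i=(\psi_i-1+\theta_i)_+$ for some $\theta_i>0$.

Replace $f_i$ by $f_i(1+t(w_i-1))$. At $t=0$, the derivatives of $\log N_\alpha(S)$ and $\log(N_\alpha(X_1)+N_\alpha(X_2))$ are $-2q\theta_i\nu$ and $-2q\lambda_i\nu$, where $\nu=\int(w_i-1)^2f_i>0$. These must agree, so $\theta_i=\lambda_i$. Thus
\begin{equation}\label{pair}
f_i=\lambda_i^{-1/2}\Big(\frac{\psi_i-1+\lambda_i}{\lambda_i}\Big)_+^{1/\eps},\qquad\psi_i(r_i)=1-\lambda_i .
\end{equation}

\noindent\textbf{STEP I:} The behavior near the end of the support.

\smallskip
By \eqref{local} and \eqref{compare}, we have $\int w\to1/\sqrt2$, $M\to\infty$, $M\le\alpha$ and $f_i(0)\to\sqrt2$. Moreover $\|F'\|_\infty\le2f_1(0)f_2(0)$ and $F(0)\ge1$, so
\begin{equation}\label{wbounds}
\|w\|_1\le C,\qquad\|w'\|_1=2M,\qquad\|w'\|_\infty\le C\alpha M .
\end{equation}
For $|x|\le1$ put $v_i(x)=\psi_i(r_ix)-\psi_i(r_i)$. The function $\psi_i$ is even and log-concave with $\psi_i(0)\ge1$, so $v_i(x)\ge c(1-|x|)$. By \eqref{pair}, $f_i(r_ix)\to\sqrt2$ uniformly for $|x|\le1-\alpha^{-2}$. In particular $r_i\to2^{-3/2}$.

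Since $M\le\alpha$ and $X_0\to0$ in probability, it follows that uniformly in $t\ge0$,
\[
\psi_1(t)=\P(X_0>t-r_2)+o(1),\qquad\psi_2(t)=\P(X_0>t-r_1)+o(1).
\]
Now $\psi_1(r_1)\to\frac12$, so \eqref{hazard} gives $M\delta\to0$. It then also gives $\psi_i(r_i-1/M)\ge\frac12+c$. By log-concavity,
\begin{equation}\label{edge}
v_i(x)\ge c\min\big(1,M(1-|x|)\big).
\end{equation}

\noindent\textbf{STEP II:} $|\lambda_1-\lambda_2|\le C\delta$.

\smallskip
Consider the densities $\hat f_i(x)=r_if_i(r_ix)$ on $[-1,1]$. They have bounded height and bounded total variation, and $\hat f_i$ is proportional to $v_i^{1/\eps}$. Put $\eta=\|\hat f_1-\hat f_2\|_\infty$. For $|x|\le1$ define
\[
\Psi(x)=\psi_1(r_1x)-\psi_2(r_2x)=\int w(r_1x-r_2z)\hat f_2(z)\,dz-\int w(r_2x-r_1z)\hat f_1(z)\,dz .
\]
We pass from the second integral to the first in two moves, using \eqref{wbounds}.

Replacing $\hat f_1$ by $\hat f_2$ changes the integral by at most $C\eta\|w\|_1$, and its $x$-derivative by at most $C\eta\|w'\|_1$. Interchanging $r_1$ and $r_2$ changes the integral by at most $C\delta\|w'\|_1$. It changes the $x$-derivative by at most $C\delta(M+\|w'\|_\infty)$, as one sees by moving that derivative onto $\hat f_2$. Hence
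\[
|\Psi|\le C(\eta+\alpha\delta),\qquad|\Psi'|\le CM(\eta+\alpha\delta).
\]
The function $\Psi$ is even and $v_1-v_2=\Psi-\Psi(1)$. So \eqref{edge} gives $|\log(v_1/v_2)|\le C(\eta+\alpha\delta)$. Both $\hat f_i$ are probability densities, so
\[
\eta\le C\sup_{|x|<1}\big|\log(\hat f_1/\hat f_2)\big|\le\frac C\eps\,(\eta+\alpha\delta).
\]
For large $\alpha$, it follows that both $\eta$ and this supremum are at most $C\delta$. As $\lambda_i=r_i^2N_\alpha(\hat f_i)$, we conclude that $|\lambda_1-\lambda_2|\le C\delta$.

\medskip\noindent\textbf{STEP III:} $\lambda_1-\lambda_2\ge(cM-C)\delta$.

\smallskip
By \eqref{pair} and Step II,
\[
\lambda_1-\lambda_2=-\Psi(1)\ge\int_{-1}^1\big[w(r_2-r_1z)-w(r_1-r_2z)\big]\hat f_2(z)\,dz-C\delta .
\]
The bracket is non-negative, because
\[
(r_1-r_2z)^2-(r_2-r_1z)^2=(r_1^2-r_2^2)(1-z^2).
\]
We keep only $0\le z\le z_0=1-\alpha^{-2}$, where $\hat f_2\ge\frac13$. With $t_0=r_2-r_1z_0$, the integral of the bracket over this range is
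\[
\frac1{r_1}\int_{t_0}^{r_2}w-\frac1{r_2}\int_{t_0+(1+z_0)\delta}^{r_1}w\ \ge\ \frac1{r_1}\int_{t_0}^{t_0+\delta}w-C\delta .
\]
Here we used $\|w\|_1\le C$ and $w(r_2)\le\|w\|_1/(2r_2)\le C$. Since $w$ is even and log-concave with $\int w\ge c$, we have $w(t)\ge M/2$ for $|t|\le c/M$. As $M(|t_0|+\delta)\to0$, the last integral is at least $M\delta/2$. This proves the claim.

\medskip
Since $M\to\infty$, Steps II and III force $\delta=0$ for large $\alpha$. Then $\lambda_1=\lambda_2$ by Step II, which completes the proof of Theorem \ref{EPI}.\qed

\appendix
\section*{Appendix: The convolution of three balls}

\begin{proof}[Proof of Lemma \ref{balls}]
Homogeneity follows by scaling, so it suffices to study the concavity of $V$. Let the balls $K_0,K_1,K_2$ have radii $R_i$ and volumes $v_i=1/y_i$. Put
\[
I(v_0,v_1,v_2)=\int_{K_0}\mathbf 1_{K_1}*\mathbf 1_{K_2},\qquad\text{so that}\qquad V=y_0y_1y_2\,I .
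\]
The function $I$ is symmetric in its arguments. The derivative $\partial I/\partial v_0$ is the volume of the intersection of two balls with radii $R_1,R_2$ whose centers are at distance $R_0$. This volume is continuous, so $V$ is $C^1$. If $R_0\ge R_1+R_2$, then $V=y_0$ is linear, and similarly for the other two indices.

Let $\mathbf y$ be triangular, and let $A$ be the area of the triangle with sides $R_0,R_1,R_2$. The two spheres meet along the boundary of a $(d-1)$-dimensional ball of radius $2A/R_0$. The derivative of the intersection volume in $R_0$ is minus the volume of that ball (minus $1$ if $d=1$). Since $dR_0/dv_0=R_0/(d\,v_0)$, there is a constant $C_d>0$ such that
\[
y_0^2\,\frac{\partial^2V}{\partial y_0^2}=y_0y_1y_2\,v_0^2\,\frac{\partial^2I}{\partial v_0^2}=-\rho R_0^2,\qquad\text{where }\rho=C_d\,y_0y_1y_2\,A^{d-1}.
\]
The factor $\rho$ is symmetric in the three indices. So the symmetric matrix $(y_iy_j\,\partial_i\partial_jV)$ has diagonal entries $-\rho R_i^2$. By homogeneity, its rows sum to zero. These two properties determine a symmetric $3\times3$ matrix.

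Let $\xi_0,\xi_1,\xi_2\in\R^2$ be the side vectors of the triangle, with $|\xi_i|=R_i$ and $\xi_0+\xi_1+\xi_2=0$. The matrix $(-\rho\,\xi_i\cdot\xi_j)$ has the same two properties. Therefore
\[
\sum_{i,j}x_ix_j\,y_iy_j\,\partial_i\partial_jV=-\rho\,|x_0\xi_0+x_1\xi_1+x_2\xi_2|^2 .
\]
This is negative unless $x_0=x_1=x_2$. Thus at a triangular point, the Hessian of $V$ is negative in every direction other than that of $\mathbf y$.

We have shown that $V$ is $C^1$, with negative semidefinite Hessian off three real-analytic hypersurfaces. A segment that starts off these hypersurfaces meets them finitely often, so $V$ is concave along it. By continuity, $V$ is concave everywhere, and being homogeneous, it is superadditive. Equality in superadditivity forces $V$ to be affine on the segment from $\mathbf y$ to $\tilde{\mathbf y}$. If $\mathbf y$ is triangular, this requires $\tilde{\mathbf y}$ to be proportional to $\mathbf y$.
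\end{proof}

\end{document}
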